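\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\bf Sample Lyapunov Exponents of Competitive Lotka-Volterra Systems with Jumps:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bao, Mao, Yin and Yuan gave a sufficient condition for all sample Lyapunov exponents of a nonautonomous competitive Lotka-Volterra system with jumps to vanish. (a) We replace it by a necessary and sufficient condition on invasion rates. The coefficients may depend on time in any bounded measurable way, the noise may be degenerate, and critical cases are included. The interactions need only satisfy a contraction condition that their hypothesis implies. (b) For constant competition ratios we make the criterion explicit and compute every exponent. (c) For interactions of any strength we characterize the convex cones of average growth rates that force the exponents to vanish. For three species this gives a sharp threshold, which shows that Volterra-Lyapunov stability is insufficient in a changing environment.

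\medskip
\noindent{\bf Keywords.} Lotka-Volterra Model, Jumps, Lyapunov Exponent, Invasion Rate, Nonautonomous System, Subadditivity.

\medskip
\noindent{\bf Mathematics Subject Classification (2020).} 60H10, 60J76, 92D25.
\end{abstract}

\section{Introduction}

The system
\begin{equation}\label{model}
dX_i(t)=X_i(t^-)\Big[\Big(a_i(t)-\sum_{j=1}^nb_{ij}(t)X_j(t)\Big)dt+\sigma_i(t)dW(t)+\int_{\mathbb Y}\gamma_i(t,u)\tilde N(dt,du)\Big]
\end{equation}
describes $n\ge2$ competing species exposed to small fluctuations and to sudden shocks. Here $X(0)\in(0,\infty)^n$, $W$ is a Brownian motion of any finite dimension, and $\tilde N$ is an independent compensated Poisson measure whose characteristic measure $\lambda$ is finite. Our standing assumption is the following.

\begin{description}
\item[(A)] The functions $a_i,b_{ij},\sigma_i,\gamma_i$ are deterministic, measurable and bounded. Moreover $b_{ij}\ge0$, $\inf_tb_{ii}(t)>0$, $\gamma_i>-1$, and $\sup_t\int_{\mathbb Y}\ln^2(1+\gamma_i(t,u))\lambda(du)<\infty$.
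\end{description}

Write $B=(b_{ij})$. The noise-corrected growth rates and the competition ratios are
\[
R_i=a_i-\tfrac12\sigma_i\sigma_i^T+\int_{\mathbb Y}\big(\ln(1+\gamma_i)-\gamma_i\big)\,d\lambda,
\qquad C(t)=(c_{ij}(t))=\Big(\frac{b_{ij}(t)}{b_{jj}(t)}\Big).
\]
Let $G_{ij}=\sup_tc_{ij}(t)$ for $i\ne j$, and $G_{ii}=0$. Inequalities between vectors or matrices are entrywise. The main $n$-species result of Bao, Mao, Yin and Yuan \cite[Theorem 4.5]{BMYY} is that
\begin{equation}\label{old}
R(t)\ge0\quad\text{and}\quad R(t)>GR(t)\quad\text{for all }t\ge0
\end{equation}
implies, for every initial value,
\begin{equation}\label{zero}
\lim_{t\to\infty}\frac{\ln X_i(t)}t=0\quad\text{a.s.},\qquad i=1,\dots,n.
\end{equation}
Condition \eqref{old} forces the spectral radius $\rho(G)$ to be less than one. It also treats each competitor of species $i$ as if that competitor lived alone. Our aim is to find out exactly when \eqref{zero} holds.

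For time-dependent coefficients, conditions on average growth rates were developed for deterministic systems by Ahmad and Lazer \cite{AL}. Li and Mao \cite{LM} gave sufficient conditions for permanence and extinction under Brownian noise. Sharper results are known for autonomous models, through the invasion rates of Chesson and Ellner \cite{CE}; see Schreiber, Bena\"im and Atchad\'e \cite{SBA}, Hening and Nguyen \cite{HN}, and, with jumps, Videla \cite{V}. Recently Ramirez Osorio \cite{RO} computed all the exponents when the coefficients are constant, the noise is Brownian and nondegenerate, and the interactions are Volterra-Lyapunov stable. The last condition means that $DB+B^TD$ is positive definite for some positive diagonal $D$.

These invasion theories rest on stationary distributions, which \eqref{model} in general lacks. We restart the resident community instead. Let $X^{i,s}(t)$, $t\ge s$, solve \eqref{model} with species $i$ absent and all other species at density $1$ at time $s$. Put
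\begin{equation}\label{Lambda}
\Lambda_i(s,t)=\int_s^t\Big(R_i(r)-\sum_{j\ne i}b_{ij}(r)\,\E X_j^{i,s}(r)\Big)dr .
\end{equation}
This is the expected logarithmic growth of a rare invader. We prove the following.

\begin{itemize}
\item If $\rho(G)<1$, then \eqref{zero} holds \emph{if and only if}
\begin{equation}\label{I0}
\lim_{t\to\infty}\frac1t\inf_{0\le s\le t}\Lambda_i(s,t)=0,\qquad i=1,\dots,n.
\end{equation}
A variant of this criterion holds under a weaker contraction condition (P), which also covers all symmetric positive definite interactions and their small time-dependent perturbations (Theorem \ref{main}).
\item Under (P) the exponents are non-random and independent of the initial value. We compute them for periodic coefficients, and for constant ratios with arbitrary growth rates (Theorem \ref{nonrandom}, Corollary \ref{periodic}, Theorem \ref{explicit}).
\item With no restriction on the strength of competition, we characterize the convex cones of average growth rates that guarantee \eqref{zero}, and we find a sharp threshold for three species (Theorems \ref{cones} and \ref{three}).
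\item If the ratios are positive and (P) fails, then exponents can depend on the initial value after an arbitrarily small enlargement of the range of the ratios (Theorem \ref{dependence}).
\end{itemize}

The main step is to show that the failure of the restarted logarithmic densities to be additive in time is controlled by a subadditive function. This yields local growth rates at almost every macroscopic time, without any stationarity.

\section{Pathwise Estimates and Scaling Limits}

We write $|\cdot|$ for the maximum norm, $e_j$ for the coordinate vectors, $\one=\sum_je_j$, and $C_j$ for the $j$th column of $C$. The letter $K$ stands for constants that may change from line to line. Set
\[
M_i(t)=\int_0^t\sigma_i\,dW+\int_0^t\!\!\int_{\mathbb Y}\ln(1+\gamma_i)\,d\tilde N,
\]
and let $\omega(s,t)$ be the oscillation of $M$ on $[s\vee0,t]$. The process $M$ has independent increments. Doob's inequality, and the Borel-Cantelli lemma along $t=2^k$, give
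\begin{equation}\label{noise}
\E\,\omega(s,t)^2\le K(t-s),\qquad \omega(0,t)=O(t^{2/3})\ \text{ a.s. as }t\to\infty .
\end{equation}

The functions $X_ie^{-M_i}$ solve a competitive ordinary Lotka-Volterra system with locally bounded coefficients. So \eqref{model} has a unique global positive solution. With $Z_j=-\ln X_j$ and $Y_j(t)=\int_0^tb_{jj}X_j\,dr$, It\^o's formula reads
\begin{equation}\label{log}
Z(t)=Z(0)-\int_0^tR\,dr-M(t)+\int_0^tC\,dY .
\end{equation}
Differentiating $e^{Y_j(t)-Y_j(s)}$ in $t$ gives a form of the logistic formula in \cite[Lemma 4.2]{BMYY}:
\begin{equation}\label{logistic}
\begin{split}
Y_j(t)-Y_j(s)&=\ln\Big(1+\int_s^tb_{jj}(r)e^{g_j(r)}dr\Big),\\
g_j(r)&=-Z_j(s)+\int_s^rR_j+M_j(r)-M_j(s)-\sum_{l\ne j}\int_s^rc_{jl}\,dY_l .
\end{split}
\end{equation}

\begin{lemma}\label{apriori}
For $0\le s\le t$,
\[
Z_j(t)\ge-K-\omega(t-1,t),\qquad |Y(t)-Y(s)|+|Z(t)-Z(s)|\le K\big(1+t-s+\omega(s-1,t)\big).
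\]
Here $K$ depends only on $n$, the bounds on $R$, $B$, $1/b_{jj}$, and a bound on $|Z(0)|$.
\end{lemma}

\begin{proof}
For $t\le1$ the first bound follows from \eqref{log}. For $t\ge1$, take $s=t-1$ in \eqref{logistic}. Since $X_j(t)=e^{g_j(t)-Y_j(t)+Y_j(s)}$,
\[
\frac1{X_j(t)}\ge\int_{t-1}^tb_{jj}(r)e^{g_j(r)-g_j(t)}dr\ge e^{-K-\omega(t-1,t)} .
\]
For general $s$ we now have $g_j\le K(1+t-s)+2\omega(s-1,t)$ on $[s,t]$. Thus \eqref{logistic} bounds the increment of $Y$, and \eqref{log} then bounds that of $Z$.
\end{proof}

The lemma applies equally to later starting times and to systems with a species removed.

\begin{definition}
A \emph{ratio set} is a set of matrices $\cK=\{C:C_j\in\cK_j\text{ for all }j\}$, where each $\cK_j$ is a nonempty compact convex subset of $\{c\in[0,\infty)^n:c_j=1\}$. We let $H$ be one plus the largest entry occurring in $\cK$.

A \emph{reflected path} for $\cK$, with bounded measurable input $\phi$, is a Lipschitz function $z\ge0$ with $z(0)=0$ such that, for some measurable $\bar C$ and $v$,
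\[
z'=\bar Cv-\phi,\qquad \bar C(t)\in\cK,\qquad v\ge0,\qquad v_jz_j=0\ \text{ for all }j,\quad\text{a.e.}
\]

We say that $R$ lies \emph{on average} in a closed convex cone $\cR$ if
\[
\sup_{0\le s\le t}\operatorname{dist}\Big(\int_s^tR,\ \cR\Big)=o(t).
\]
\end{definition}

From now on $\cK$ is a ratio set containing every $C(t)$. On a reflected path $z_j'=0$ a.e.\ on $\{z_j=0\}$, so $v_j\le|\phi|$ and $|z'|\le K|\phi|$. Reflected paths play the role of the fluid limits of queueing theory \cite{DW}.

\begin{lemma}\label{scaling}
Almost surely, every sequence $T\to\infty$ has a subsequence along which
\[
T^{-1}Z(Tt)\to z(t),\qquad T^{-1}\int_0^{Tt}R\to\int_0^t\phi
\]
uniformly on $[0,1]$, where $z$ is a reflected path with input $\phi$. If $R$ lies on average in $\cR$, then $\phi\in\cR$ a.e.
\end{lemma}

\begin{proof}
Rescale $Y_j$ and $\int_0^\cdot C_j\,dY_j$ in the same way. By Lemma \ref{apriori}, \eqref{noise} and the Arzel\`a-Ascoli argument, all these functions have Lipschitz limits along a subsequence. Call the two new limits $y_j$ and $q^j$. Then $z\ge0$ and $z=\sum_jq^j-\int_0^\cdot\phi$.

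By convexity, $q^j(t)-q^j(s)\in(y_j(t)-y_j(s))\cK_j$. Hence $(q^j)'=v_j\bar C_j$ with $v_j=y_j'\ge0$ and $\bar C_j\in\cK_j$. On a compact interval where $z_j>0$, the density $X_j(Tt)$ is exponentially small in $T$, so $y_j$ is constant there. Finally, if $R$ lies on average in $\cR$, then $\int_s^t\phi\in\cR$ for all $s\le t$, and we differentiate.
\end{proof}

\section{Contraction and Non-Random Exponents}

For $c\in\cK_j$ let $P_{j,c}x=x-x_jc$. This is the projection onto $\{x_j=0\}$ along $c$. Consider the following condition on $\cK$.

\begin{description}
\item[(P)] There is a norm on $\mathbb R^n$ such that $\|P_{j,c}x\|\le\|x\|-|x_j|$ for all $x$, $j$ and $c\in\cK_j$.
\end{description}

This is $\ell$-paracontractivity, which Krej\v c\'i and Vladimirov \cite{KV} used for the Skorokhod problem. A related norm condition is due to Dupuis and Ishii \cite{DI}. Note that (P) gives $|x|\le\|x\|$.

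\begin{lemma}\label{examples}
\begin{enumerate}
\item[(1)] If $\rho(G)<1$, then $\{C:I\le C\le I+G\}$ satisfies (P) with $\|x\|=\sum_id_i|x_i|$, where $d=(I-G^T)^{-1}\one$.
\item[(2)] If $C=\Sigma D$, with $\Sigma$ symmetric positive definite and $D$ positive diagonal, then $\{C\}$ satisfies (P).
\item[(3)] Condition (P) persists under small enlargements of $\cK$. It also passes to the system without species $i$, with the norm $\|x\|_i=\min_\theta\|x+\theta e_i\|$ on the remaining coordinates.
\item[(4)] Under (P), every $C\in\cK$ is nonsingular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from $d>0$ and $d_j-\sum_id_iG_{ij}=1$.

(2) The maps $P_{j,C_j}$ are orthogonal projections for the inner product $x^T\Sigma^{-1}y$. So the steps of every orbit $x^{k+1}=P_{j_k,C_{j_k}}x^k$ are square summable. Vladimirov, Elsner and Beyn \cite{VEB} proved that if the steps of every orbit of a finite set of matrices tend to zero, then every orbit has total length at most $K|x^0|$. Hence $\|x\|=\sup\sum_k|x^k_{j_k}|$, the supremum being over orbits from $x$, is finite. It is a norm satisfying (P).

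(3) We have $\|P_{j,c'}x\|\le\|x\|-(1-\|c-c'\|)|x_j|$, and the norm can be rescaled. For the second claim, use $P_{j,c}e_i=e_i$ for $j\ne i$.

(4) If $p$ is a subgradient of the norm at $x$, then
\begin{equation}\label{subgrad}
(p\cdot C_j)x_j=\|x\|-p\cdot P_{j,C_j}x\ge|x_j| .
\end{equation}
Summing over $j$ gives $p\cdot Cx>0$ for $x\ne0$.
\end{proof}

The next lemma extends the familiar use of a weighted sum of logarithmic distances, as in \cite{LM}.

\begin{lemma}\label{contract}
Assume (P). Let $\delta$ be absolutely continuous, with $\delta'=\bar C(t)w+\psi$, $\bar C(t)\in\cK$ and $w_j\delta_j\le0$ for all $j$, a.e. Then
\[
\frac d{dt}\|\delta\|\le-\sum_{j:\,\delta_j\ne0}|w_j|+\|\psi\|\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Fix $t$ at which the hypotheses hold and both $\delta$ and $\|\delta\|$ are differentiable. Let $p$ be any subgradient of the norm at $\delta(t)$. The function $\|\delta\|-p\cdot\delta$ has a minimum at $t$, so $\frac d{dt}\|\delta\|=p\cdot\delta'$. By \eqref{subgrad}, $(p\cdot\bar C_j)w_j\le-|w_j|$ when $\delta_j\ne0$.

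It remains to choose $p$ with $p\cdot\bar C_j=0$ for all $j$ in $S=\{j:\delta_j(t)=0\}$, if this set is nonempty. The average of the $P_{j,\bar C_j}$ over $S$ fixes $\delta(t)$ and has norm at most one. Its transpose therefore maps the compact convex set of subgradients into itself, and has a fixed point $p$ there. The fixed point equation is $\sum_{j\in S}(p\cdot\bar C_j)e_j=0$, as required.
\end{proof}

Let the index $i=0$ mean that no species is removed, so that $X^{0,s}(s)=\one$ and $\|\cdot\|_0=\|\cdot\|$. Take two solutions $X,\tilde X$ without species $i$, driven by the same noise on $[r,t]$. Apply the lemma to $\delta_j=\ln\tilde X_j-\ln X_j$ and $w_j=b_{jj}(X_j-\tilde X_j)$, $j\ne i$. Since $w_j=0$ when $\delta_j=0$, we get
\begin{equation}\label{diss}
\|\delta(t)\|_i+\sum_{j\ne i}\int_r^tb_{jj}|X_j-\tilde X_j|\le\|\delta(r)\|_i .
\end{equation}
For $0\le i\le n$ define
\[
Z^i(s,t)=-\int_s^t\big(R-BX^{i,s}\big)dr-M(t)+M(s)\in\mathbb R^n .
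\]
Thus $Z^i_j(s,t)=-\ln X_j^{i,s}(t)$ for $j\ne i$, while $\E Z_i^i(s,t)=-\Lambda_i(s,t)$ for $i\ge1$.

\begin{theorem}\label{nonrandom}
Under (A) and (P),
\begin{equation}\label{var}
\operatorname{Var}Z_j^i(s,t)\le K(1+t-s).
\end{equation}
Moreover, for every initial value, $\ln X(t)=\E\ln X^{0,0}(t)+o(t)$ a.s. In particular, the upper and lower limits of $t^{-1}\ln X_i(t)$ are non-random and independent of the initial value.
\end{theorem}

\begin{proof}
Split $[s,t]$ into at most $1+t-s$ intervals of length at most one. Replace the increments of $M$ on one of them, say $[p,q]$, by an independent copy. The two versions of $Z^i(s,\cdot)$ agree up to time $p$. By Lemma \ref{apriori} and \eqref{noise}, their difference $\delta(q)$ at time $q$ has second moment at most $K$. By \eqref{diss}, the difference changes after time $q$ by at most $H\|\delta(q)\|_i$. The Efron-Stein inequality bounds the variance by half the sum of these mean square resampling differences. This proves \eqref{var}.

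Chebyshev's inequality and the Borel-Cantelli lemma give $Z^0(0,t)-\E Z^0(0,t)=o(t)$ a.s.\ along $t=k^2$. Lemma \ref{apriori} and \eqref{noise} extend this to all $t$. Finally \eqref{diss} extends it to all initial values.
\end{proof}

\section{Invasion Rates and the Sample Lyapunov Exponents}

\subsection{Restarted Systems}

We first recall a classical fact about interval functions, with its proof.

\begin{lemma}\label{subadd}
Suppose $|g(s,t)|\le K(t-s)$ and $g(s,t)\le g(s,r)+g(r,t)$ for $0\le s\le r\le t\le1$. Then $\dot g(s)=\lim_{h\downarrow0}g(s,s+h)/h$ exists for a.e.\ $s$, and $g(s,t)\le\int_s^t\dot g$.
\end{lemma}

\begin{proof}
Let $\bar g(s,t)$ be the supremum of the sums of $g$ over partitions of $[s,t]$. It is additive and $|\bar g(s,t)|\le K(t-s)$, so it is the integral of a bounded function. The difference $\Delta=\bar g-g$ is nonnegative and superadditive. It suffices to show that $\Delta(s,s+h)=o(h)$ for a.e.\ $s$.

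Given $\varepsilon,\eta>0$, choose a partition of $[0,1]$ over which the sum of $\Delta$ is below $\eta$. The set where $\limsup_{h\downarrow0}\Delta(s,s+h)/h>\varepsilon$ has a Vitali cover by intervals $[s,s+h]$ that lie in single cells and satisfy $\Delta(s,s+h)>\varepsilon h$. Any disjoint subfamily has total length at most $\eta/\varepsilon$. Since $\eta$ is arbitrary, this set is null.
\end{proof}

\begin{lemma}\label{restart}
Assume (A) and (P). Every sequence $T\to\infty$ has a subsequence along which, for $0\le i\le n$, the functions $T^{-1}Z^i(Ts,Tt)$ converge a.s., uniformly on $0\le s\le t\le1$, to a deterministic Lipschitz function $f^i(s,t)$. Their expectations converge uniformly to the same limit. We have $f^0\ge0$, and the following hold.
\begin{enumerate}
\item[(1)] $F(s)=\lim_{h\downarrow0}f^0(s,s+h)/h$ exists for a.e.\ $s$, and $\|f^0(s,t)\|\le\int_s^t\|F\|$.
\item[(2)] If $i\ge1$ and $f_i^0(s,r)>0$ for all $r\in(s,t]$, then $f^i(s,t)=f^0(s,t)$.
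\item[(3)] For $i\ge1$ put $\theta_i(s,t)=\max_{s\le r\le t}(-f_i^i(s,r))$. Then
\[
\|f^i(s,t)+\theta_i(s,t)e_i-f^0(s,t)\|\le\theta_i(s,t)\|e_i\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\le r\le t$ we have $Z^i(s,t)-Z^i(s,r)-Z^i(r,t)=\int_r^tB(X^{i,s}-X^{i,r})$. Hence \eqref{diss} gives
\begin{equation}\label{key}
\begin{split}
|Z^i(s,t)-Z^i(s,r)-Z^i(r,t)|
&\le H\big(\|Z^i(s,r)\|_i-\|Z^i(s,t)-Z^i(r,t)\|_i\big)\\
&\le H\big(\|Z^i(s,r)\|_i+\|Z^i(r,t)\|_i-\|Z^i(s,t)\|_i\big).
\end{split}
\end{equation}
The first line and Lemma \ref{apriori} show that, for arguments in $[0,T]$,
\[
|Z^i(s,t)-Z^i(s',t')|\le K\big(1+|s-s'|+|t-t'|+\omega(0,T)\big).
\]
By \eqref{noise}, the rescaled expectations therefore have Lipschitz uniform limits $f^i$ along a subsequence. By \eqref{var}, the rescaled processes converge to $f^i$ in probability at each point. Along a further subsequence they converge a.s.\ at all rational points, and hence uniformly. Lemma \ref{apriori} gives $f^0\ge0$.

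(1) By \eqref{key}, the functions $\|f^0\|$ and $H\|f^0\|\pm f_j^0$ are subadditive. They are Lipschitz and vanish for $s=t$. Apply Lemma \ref{subadd} to each of them.

(2) Put $\delta=Z^0(s,\cdot)-Z^i(s,\cdot)$. Then $\delta(s)=0$ and $\delta'=Cw$, where $w_j=b_{jj}(X_j^{0,s}-X_j^{i,s})$. Apply Lemma \ref{contract} to the coordinates other than $i$, with forcing term $C_iw_i$. This gives $\sum_{j\ne i}\int|w_j|\le K\int w_i$, so
\[
|Z^0(s,t)-Z^i(s,t)|\le K\int_s^tb_{ii}X_i^{0,s}\,dr .
\]
Now replace $s,t$ by $Ts,Tt$. The integral over $[Ts,T(s+\varepsilon)]$ is at most $K\varepsilon T+o(T)$ by Lemma \ref{apriori}. The rest tends to zero, because $f_i^0(s,\cdot)>0$ on $[s+\varepsilon,t]$. Divide by $T$, let $T\to\infty$, and then let $\varepsilon\downarrow0$.

(3) For $\theta\ge0$ put $\delta=Z^0(s,\cdot)-Z^i(s,\cdot)-\theta e_i$ and $\hat X_i=e^{-\theta-Z_i^i(s,\cdot)}$. Keep $w_j$ as above for $j\ne i$, and let $w_i=b_{ii}(X_i^{0,s}-\hat X_i)$. Then $w_j\delta_j\le0$ for all $j$, and $\delta'=Cw+b_{ii}\hat X_iC_i$. By Lemma \ref{contract},
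\[
\|Z^i(s,t)+\theta e_i-Z^0(s,t)\|\le\theta\|e_i\|+K\int_s^te^{-\theta-Z_i^i(s,r)}dr .
\]
Replace $s,t,\theta$ by $Ts,Tt,T\theta$ with $\theta>\theta_i(s,t)$. The integral then tends to zero. Divide by $T$, pass to the limit, and let $\theta\downarrow\theta_i(s,t)$.
\end{proof}

\subsection{The Invasion Criterion}

We can now prove the main result.

\begin{theorem}\label{main}
Let (A) hold.
\begin{enumerate}
\item[(1)] If $\rho(G)<1$, then \eqref{zero} is equivalent to \eqref{I0}.
\item[(2)] More generally, under (P), \eqref{zero} holds if and only if there is $\kappa\ge0$ such that
\begin{equation}\label{Ik}
\lim_{t\to\infty}\frac1t\inf_{0\le s\le t}\Big[\Lambda_i(s,t)+\kappa\max_{s\le r\le t}\Lambda_i(s,r)\Big]=0,\qquad i=1,\dots,n.
\end{equation}
\end{enumerate}
In either case, if the criterion fails, there are a species $i$ and a constant $\chi>0$ such that $\liminf_{t\to\infty}t^{-1}\ln X_i(t)=-\chi$ a.s.\ for every initial value.
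\end{theorem}

\begin{proof}
Condition \eqref{I0} is the case $\kappa=0$ of \eqref{Ik}. The infimum in \eqref{Ik} is never positive, since $s=t$ is allowed. Hence \eqref{Ik} holds if and only if every limit in Lemma \ref{restart} satisfies
\begin{equation}\label{Ilimit}
f_i^i(s,t)\le\kappa\,\theta_i(s,t),\qquad 0\le s\le t\le1,\quad i=1,\dots,n.
\end{equation}
By Theorem \ref{nonrandom}, \eqref{zero} holds if and only if every limit has $f^0(0,\cdot)=0$. This is the same as $f^0\equiv0$, because \eqref{diss} gives $\|f^0(0,t)-f^0(s,t)\|\le\|f^0(0,s)\|$.

\emph{Necessity.} Let $f^0\equiv0$. Lemma \ref{restart}(3) gives
\[
f_i^i+\theta_i\le\|f^i+\theta_ie_i\|\le\theta_i\|e_i\|,
\]
so \eqref{Ilimit} holds with $\kappa=\max_i\|e_i\|$. If $\rho(G)<1$, use the norm of Lemma \ref{examples}(1). It gives $d_i(f_i^i+\theta_i)\le d_i\theta_i$, so \eqref{Ilimit} holds with $\kappa=0$.

\emph{Sufficiency.} Assume \eqref{Ilimit}, and let $s<1$ be a point where $F(s)$ exists. Then $F(s)\ge0$. Suppose that $F_i(s)>0$ for some $i$. Then $f_i^0(s,t)>0$ for $t$ in some interval $(s,s+h]$. By Lemma \ref{restart}(2), $f_i^i(s,t)>0$ on the same interval. Hence $\theta_i(s,s+h)=0$, which contradicts \eqref{Ilimit}. So $F=0$ a.e., and $f^0\equiv0$ by Lemma \ref{restart}(1).

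For the last assertion, Lemma \ref{apriori} shows that the upper and lower limits of $t^{-1}\ln X_i(t)$ lie in $(-\infty,0]$. By Theorem \ref{nonrandom} they are constants.
\end{proof}

For $n=2$ the resident system is logistic, so \eqref{Lambda} is given directly in terms of the coefficients by \cite[Lemma 4.2]{BMYY}. For periodic coefficients the criterion separates species by species.

\begin{corollary}\label{periodic}
Let (A) and (P) hold, and let the coefficients have a common period $\tau$. Then $\bar\Lambda_i=\lim_{t\to\infty}\Lambda_i(0,t)/t$ exists, and
\[
\lim_{t\to\infty}\frac{\ln X_i(t)}t=\min\{0,\bar\Lambda_i\}\quad\text{a.s.}
\]
\end{corollary}

\begin{proof}
By \eqref{key} and periodicity, the sequences $\E[H\|Z^i(0,k\tau)\|_i\pm Z_j^i(0,k\tau)]$ are subadditive in $k$. They are $O(k)$, so Fekete's lemma and Lemma \ref{apriori} give limits $F^i=\lim\E Z^i(0,t)/t$. Thus $f^i(0,t)=tF^i$. Parts (2) and (3) of Lemma \ref{restart} show that $F_i^0=F_i^i$ whenever either is positive. Since $F_i^0\ge0$, we get $F_i^0=\max\{0,-\bar\Lambda_i\}$. Now apply Theorem \ref{nonrandom}.
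\end{proof}

\subsection{Criteria in Terms of the Coefficients}

\begin{theorem}\label{explicit}
Let (A) and (P) hold, and put $\mathcal F=\bigcap_{C\in\cK}C[0,\infty)^n$.
\begin{enumerate}
\item[(1)] If $R$ lies on average in $\mathcal F$, then \eqref{zero} holds. No larger cone has this property for all models with ratios in $\cK$.
\item[(2)] Suppose $C(t)\equiv C$. Then $\ln X(t)=-z(t)+o(t)$ a.s., where $z$ is the unique reflected path for $\{C\}$ on $[0,\infty)$ with input $R$. Moreover, \eqref{zero} holds if and only if
\begin{equation}\label{feasible}
\lim_{t\to\infty}\frac1t\inf_{0\le s\le t}\int_s^t\big(C^{-1}R(r)\big)_i\,dr=0,\qquad i=1,\dots,n.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $R$ lies on average in $\mathcal F$. A limit in Lemma \ref{scaling} satisfies $z'=\bar Cw$ with $w=v-\bar C^{-1}\phi$ and $\bar C^{-1}\phi\ge0$. Thus $w_jz_j\le0$, and Lemma \ref{contract} gives $z=0$. This proves \eqref{zero}.

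Conversely, let $C$ be constant. Then \eqref{zero}, \eqref{noise} and \eqref{log} give
\begin{equation}\label{necessary}
\int_s^tR=C\big(Y(t)-Y(s)\big)+o(t)\quad\text{uniformly in }s\le t.
\end{equation}
So $R$ lies on average in $C[0,\infty)^n$, which is \eqref{feasible}. Applied to constant $R$ and each $C\in\cK$, this also shows that $\mathcal F$ cannot be enlarged.

It remains to prove the formula for $\ln X$. Apply the proof of Lemma \ref{scaling} to the noise-free systems with $B=C$ and growth rates $R(t/T)$. This produces a reflected path with input $R$ on each compact interval. Two paths for $\{C\}$ with the same input satisfy $(v_j-\tilde v_j)(z_j-\tilde z_j)\le0$, so they coincide by Lemma \ref{contract} (compare \cite{KV}).

The functions $T^{-1}z(T\cdot)$ and $T^{-1}\int_0^{T\cdot}v$ are uniformly Lipschitz. Along any subsequence in Lemma \ref{scaling}, their limit points give reflected paths with input $\phi$. By uniqueness, $T^{-1}z(T\cdot)$ and $T^{-1}Z(T\cdot)$ have the same limit. Hence $Z(t)-z(t)=o(t)$.
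\end{proof}

\begin{remark}
For $\cK=\{I\le C\le I+G\}$ with $\rho(G)<1$, we have $\mathcal F=\{x:x\ge Gx\}$. Indeed, if $x\ge Gx$, then $x\ge0$ and $y\mapsto x-(C-I)y$ maps the box $[0,x]$ into itself. A fixed point solves $Cy=x$. For the reverse inclusion, let $C-I$ consist of a single row of $G$. Thus Theorem \ref{explicit}(1) contains \cite[Theorem 4.5]{BMYY}.

If $c_{ij}=\alpha$ for all $i\ne j$, then \eqref{old} requires $\alpha<1/(n-1)$. By Lemma \ref{examples}(2), our results cover every $\alpha<1$. They show that \eqref{zero} holds exactly when each $R_i-\frac{\alpha}{1+(n-1)\alpha}\sum_jR_j$ is nonnegative on average.
\end{remark}

\section{Interactions of Arbitrary Strength}

We now drop (P). In the constructions below, $\sigma$ and $\gamma$ are any given coefficients satisfying (A). We take $B(t)=C(t)$ and prescribe a bounded $R$, which determines $a$.

\subsection{Two Elementary Environments}

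Each of the following \emph{moves} occupies an interval $[s,s+\tau]$ and starts from a reference level $\zeta\in[0,\infty)^n$.

A \emph{shift} to a level $\tilde\zeta\ge0$ has $R=(\zeta-\tilde\zeta)/\tau$ and any constant $C\in\cK$. Let $\zeta(t)$ be the linear interpolation between the two levels, and let $\mu$ be their smallest coordinate.

A \emph{pulse} $(j,c,\ell)$, with $c\in\cK_j$ and $\ell>0$, requires $\zeta\ge H\ell\one$ and $\tau\ge2\max\{1,\zeta_j+\ell\}$. It has a constant $C\in\cK$ with $C_j=c$. The rate $R$ is constant on each half of the interval, with integrals $(\zeta_j+\ell)e_j$ and $\ell c-(\zeta_j+\ell)e_j$ respectively. The reference level is unchanged.

\begin{lemma}\label{moves}
Let $\delta=Z(s)-\zeta$ be the initial deviation, and let $\cE=1+\ln(1+\tau)+\omega(s,s+\tau)$. The following hold with $K$ depending only on $n$ and $H$.
\begin{enumerate}
\item[(1)] Throughout a shift, $|Z(t)-\zeta(t)-\delta|\le K(\cE+(|\delta|-\mu)^+)$.
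\item[(2)] For a pulse with $|\delta|\le\ell$, we have $|Z(s+\tau)-\zeta-P_{j,c}\delta|\le K\cE$. Throughout the pulse, $|Z(t)-\zeta|\le K(\zeta_j+\cE)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega=\omega(s,s+\tau)$ and use \eqref{logistic}. In a shift, $g_l\le|\delta|-\mu+\omega$ for all $l$. So each $Y_l$ increases by at most $\cE+(|\delta|-\mu)^+$, and \eqref{log} gives (1).

In a pulse, for $l\ne j$ we have $g_l\le-H\ell+\ell+(H-1)\ell+\omega=\omega$. So $Y_l$ increases by at most $\cE$. Hence $g_j(r)$ is within $K\cE$ of $-Z_j(s)+\int_s^rR_j$. This last function is $1$-Lipschitz, and its maximum is $\ell-\delta_j\ge0$, attained at the midpoint. Therefore $Y_j$ increases by $\ell-\delta_j+O(\cE)$. Since $\int_s^{s+\tau}R=\ell c$, both claims in (2) follow from \eqref{log}.
\end{proof}

\subsection{The Cones that Force Zero Exponents}

\begin{theorem}\label{cones}
Let $\cK$ be any ratio set and $\cR$ any closed convex cone, and fix $\sigma,\gamma$. The following are equivalent.
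\begin{enumerate}
\item[(1)] Property \eqref{zero} holds for every model satisfying (A) with this noise, with ratios in $\cK$, and with $R$ on average in $\cR$.
\item[(2)] The only reflected path for $\cK$ on $[0,1]$ with an $\cR$-valued input is $z=0$.
\end{enumerate}
If (2) fails, there are such a model and a species $i$ with $\liminf t^{-1}\ln X_i(t)<0$ a.s.\ for every initial value.
\end{theorem}

\begin{proof}
Lemma \ref{scaling} shows that (2) implies (1). Suppose that $(z,v,\bar C,\phi)$ violates (2). After restricting and rescaling we may assume $z_i(1)>0$. Let $L$ bound $|v|$ and $|z'|$, and fix $\nu\ge2(H+2)L$.

For $m\ge1$ put $h=1/m$, $J_k=[kh,(k+1)h]$, and
\[
\zeta^k=z(kh)+HLh\one,\qquad \ell_{kj}=\int_{J_k}v_j\le Lh .
\]
When $\ell_{kj}>0$, put $c^{kj}=\ell_{kj}^{-1}\int_{J_k}v_j\bar C_j\in\cK_j$. In that case $z_j$ vanishes somewhere in $J_k$, so $\zeta_j^k\le(H+1)Lh$.

For large $T$ we build a block of moves. It opens with a shift from $0$ to $T\zeta^0$ of duration $\nu T$. Groups $k=0,\dots,m-1$ follow. Group $k$ consists of the pulses $(j,c^{kj},T\ell_{kj})$ with $\ell_{kj}>0$, and then a shift to $T\zeta^{k+1}$. Each of these moves has duration $\nu hT$. The pulses meet their requirements, the block has length at most $(n+2)\nu T$, and $|R|\le K/\nu$ uniformly in $m$ and $T$. The integral of $R$ over group $k$ is
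\begin{equation}\label{group}
T\Big(\sum_j\ell_{kj}c^{kj}+\zeta^k-\zeta^{k+1}\Big)=T\int_{J_k}\phi\in\cR .
\end{equation}

We concatenate blocks for $m=1,2,\dots$, choosing $T=T_m$ inductively. Let $S_m$ be the starting time of block $m$. As $T\to\infty$, both $Z(S_m)$ and the number of moves stay fixed, and each move has $\cE=o(T)$ a.s. By Lemma \ref{moves} and induction over the moves, every deviation is $o(T)$. This is uniform over $|Z(0)|\le m$, by Lemma \ref{apriori}. Choose $T_m\ge S_m$ so large that, with probability at least $1-2^{-m}$, all these solutions end the block with $Z_i\ge T_mz_i(1)/2$. The Borel-Cantelli lemma gives $\limsup Z_i(t)/t>0$ a.s.

Finally we check the condition on $R$. On the opening shifts $|R|=HL/(\nu m)\to0$, so they contribute $o(t)$ to $\int_0^tR$. An unfinished group of block $m$ contributes $O(T_m/m)$, at a time $t\ge\nu T_m$. So $\int_0^tR$ differs by $o(t)$ from the sum over completed groups. By \eqref{group}, $R$ lies on average in $\cR$.
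\end{proof}

The proof of \eqref{necessary} did not use (P). So \eqref{feasible} is necessary for \eqref{zero} for every constant nonsingular $C$. For three species we can say exactly when it is sufficient. The spiral used below is of the kind known from the Skorokhod problem \cite{BEK}.

\begin{theorem}\label{three}
Let $n=3$, let $C$ be a nonsingular ratio matrix, put $A=C^{-1}$, and fix $\sigma,\gamma$. Then \eqref{zero} is equivalent to \eqref{feasible} for all models with $C(t)\equiv C$ if and only if all principal minors of $C$ are positive and
\begin{equation}\label{cycle}
\max\{A_{12}^+A_{23}^+A_{31}^+,\ A_{21}^+A_{32}^+A_{13}^+\}\le A_{11}A_{22}A_{33}.
\end{equation}
\end{theorem}

\begin{proof}
The reflected paths with input in $C[0,\infty)^3$ are exactly the Lipschitz $z\ge0$ with
\begin{equation}\label{onesided}
z(0)=0,\qquad z_i(Az')_i\le0\ \text{ a.e. for all }i.
\end{equation}
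Indeed $Az'=v-A\phi$, and conversely we may take $v=(Az')^+$ and $\phi=C(Az')^-$. By Theorem \ref{cones}, we must decide when \eqref{onesided} forces $z=0$.

Suppose that it does. Testing $z=te_i$ gives $A_{ii}>0$. Assume for contradiction that $\det C<0$. Then $A_{ii}A_{jj}-A_{ij}A_{ji}=1/\det C<0$ for $i\ne j$, so $A_{ij}A_{ji}>0$. If both factors were negative, $z=t(|A_{ij}|e_i+A_{ii}e_j)$ would satisfy \eqref{onesided}. Hence all entries of $A$ are positive, which contradicts $AC=I$. So $\det C>0$, and the principal minors of $C$ of order two, namely $A_{kk}\det C$, are positive.

We may thus assume that all principal minors of $C$, and hence of $A$, are positive. For $i\ne j$ put $g_{ij}=A_{ij}^+/A_{ii}$, so that $g_{ij}g_{ji}<1$. If $g_{ij}>0$, the segment from $e_j$ to $g_{ij}e_i$ has $(Az')_i=0$ and $(Az')_j<0$. If \eqref{cycle} fails, multiples of three such segments lead from $e_1$ to $qe_1$ with $q>1$. The copies of this path scaled by $q^{-k}$, $k\ge1$, join into a curve of finite length issuing from $0$. It is a nonzero solution of \eqref{onesided}.

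Now assume \eqref{cycle}. All cyclic products of the $g_{ij}$ are at most one. Let $d_j$ be the largest product $g_{i_0i_1}\cdots g_{i_kj}$ along a path ending at $j$, the empty product included. Then $d_ig_{ij}\le d_j$. On the face of the orthant spanned by $e_i$ and $e_j$, define
\[
V(x)=\max\{d_i(Ax)_i/A_{ii},\ d_j(Ax)_j/A_{jj}\}.
\]
On the $j$th axis this equals $d_jx_j$. So $V$ is well defined and Lipschitz on the boundary of the orthant. For $x\ne0$ it is positive, because the principal minors of $A$ are positive, and it is attained at an index $i$ with $x_i>0$.

A solution of \eqref{onesided} stays on the boundary, because $z'=-\phi\le0$ whenever $z>0$. Two Lipschitz functions have equal derivatives a.e.\ on the set where they agree. Hence \eqref{onesided} gives $\frac d{dt}V(z)\le0$ a.e., and $z=0$.
\end{proof}

\begin{remark}
Take the May-Leonard matrix with rows $(1,\alpha,\beta)$, $(\beta,1,\alpha)$, $(\alpha,\beta,1)$, where $\alpha,\beta\ge0$ and $(\alpha,\beta)\ne(1,1)$. Its inverse is a positive multiple of the circulant with first row $(1-\alpha\beta,\ \beta^2-\alpha,\ \alpha^2-\beta)$. The conditions of Theorem \ref{three} reduce to
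\[
\max\{\alpha,\beta\}\le1 .
\]
Volterra-Lyapunov stability holds on the larger region $\alpha+\beta<2$. For instance, $\alpha=3/2$, $\beta=0$ gives a stable matrix for which \eqref{feasible} does not imply \eqref{zero}.

For competitive systems, the exponent formula of \cite{RO} does survive when $C$ is constant and $t^{-1}\int_0^tR\to\bar R$. Let $DC+C^TD$ be positive definite. Let $\bar x\ge0$ be the saturated equilibrium, so that $\bar z=C\bar x-\bar R\ge0$ and $\bar x_i\bar z_i=0$. A limit in Lemma \ref{scaling} has $\phi=\bar R$ and $v_jz_j'=0$ a.e. Therefore
\[
\int_0^1(v-\bar x)^TDC(v-\bar x)=\int_0^1(v-\bar x)^TD(z'-\bar z)\le-\bar x^TDz(1)\le0 .
\]
Thus $v=\bar x$, and $t^{-1}\ln X(t)\to-\bar z$ a.s.
\end{remark}

\subsection{Dependence on the Initial Value}

By Lemma \ref{examples}(3), if $\cK$ satisfies (P), then Theorem \ref{nonrandom} holds for all ratios near $\cK$. For positive ratios this property characterizes (P).

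\begin{theorem}\label{dependence}
Suppose that all matrices in $\cK$ have positive entries and that (P) fails. Fix $\sigma,\gamma$ and $\varepsilon>0$. There are a model satisfying (A) with ratios within $\varepsilon$ of $\cK$, a species $i$, and two initial values for which the values of $\liminf t^{-1}\ln X_i(t)$ differ with probability at least $1-\varepsilon$.
\end{theorem}

\begin{proof}
\emph{Step 1: an expanding product.} We may take $\varepsilon$ smaller than all entries in $\cK$. Enlarge $\cK_j$ to $\{c+\eta:c\in\cK_j,\ \eta_j=0,\ |\eta|\le\varepsilon\}$, and let $H$ refer to the enlarged set. Let $\mathcal S$ be the semigroup generated by $I$ and the projections of the enlarged set.

Suppose $\mathcal S$ is bounded. Then no element of $\mathcal S$ increases the norm $\|x\|=\sup_{Q\in\mathcal S}|Qx|$. Given $c\in\cK_j$ and $x_j\ne0$, choose $\eta$ with $\eta_j=0$ and $|\eta|=\varepsilon$ so that $P_{j,c}x$ is a nonnegative multiple of $-x_j\eta$. Then
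\[
\|x\|\ge\|P_{j,c}x-x_j\eta\|\ge\|P_{j,c}x\|+\varepsilon|x_j| .
\]
This gives (P), a contradiction. So $\mathcal S$ is unbounded.

We now use Burnside's trace argument. The matrices $I-P_{j,c+\eta}=(c+\eta)e_j^T$ span all matrices, so $\mathcal S$ contains a basis of the matrix space. If every element of $\mathcal S$ had spectral radius at most one, then $|\operatorname{tr}(QQ')|\le n$ on $\mathcal S\times\mathcal S$, and $\mathcal S$ would be bounded. Hence some product $Q=P_m\cdots P_1$, with $P_l=P_{j_l,c^l}$, has spectral radius $\varrho>1$.

Let $q+1$ be the largest size of a Jordan block of $Q$ with eigenvalue of modulus $\varrho$, and put $p_k=(k+1)^q\varrho^k$. Then $Q^k/p_k$ is bounded and does not tend to zero. So there are a vector $\xi$, an index $i$, a number $\beta\in(0,1)$ and an infinite set $\mathcal N$ such that
\[
|P_l\cdots P_1Q^k\xi|\le p_k/2\quad(k\ge0,\ 0\le l\le m),\qquad (Q^k\xi)_i\ge\beta p_k\quad(k\in\mathcal N).
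\]

\emph{Step 2: the environment.} We shall choose $\Gamma>0$, then $\nu\ge2(H+1)$, then $L\ge1$. Put $\ell_k=Lp_k$. Put $\Gamma_k=\Gamma$ for $k\in\mathcal N$, and $\Gamma_k=0$ otherwise. Stage $k\ge0$ consists of the following moves, each of duration $\nu\ell_k$:
\begin{itemize}
\item a shift from $H\ell_k\one$ to $(H+\Gamma_k)\ell_k\one$, and a shift back;
\item the pulses $(j_l,c^l,\ell_k)$ for $l=1,\dots,m$;
\item a shift to $H\ell_{k+1}\one$.
\end{itemize}
Then $|R|\le K(1+\Gamma)/\nu$. In stage $k\ge1$ we have $K_1^{-1}\le t/(\nu\ell_k)\le K_1$, with $K_1$ independent of $\Gamma,\nu,L$. Start two solutions from $Z^{(\vartheta)}(0)=HL\one+\vartheta L\xi$, for $\vartheta=0,1$.

By \eqref{noise}, on an event of probability at least $1-\varepsilon$, every move of stage $k$ has $\cE\le K\ell_k^{2/3}$, with $K$ independent of $k$ and $L$. We work on this event. Let $\delta_k$ be the deviation at the start of stage $k$. As long as each move of stage $k$ starts with deviation at most $\ell_k$, Lemma \ref{moves} gives $\delta_{k+1}=Q\delta_k+O(\ell_k^{2/3})$. Consequently
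\[
|\delta_k-\vartheta LQ^k\xi|\le K\sum_{l<k}p_{k-1-l}\,\ell_l^{2/3}\le KL^{2/3}p_k\sum_{l\ge0}\varrho^{-l}p_l^{2/3}\le KL^{-1/3}\ell_k .
\]
A bound of the same form holds throughout the first two shifts, and after each pulse with the appropriate partial product inserted. For large $L$ it is at most $\beta\ell_k/4$. The deviations are then at most $3\ell_k/4$, so by induction the estimates hold in all stages.

\emph{Step 3: the exponents.} Call the first two shifts of a stage $k\in\mathcal N$ an excursion. At its midpoint, $Z_i^{(0)}(t)/t\ge\Gamma/(K_1\nu)$. Outside excursions, Lemma \ref{moves} gives $Z_i^{(0)}(t)/t\le K_2/\nu$ for large $t$, with $K_2$ independent of $\Gamma,\nu,L$. Choose $\Gamma>K_1K_2$. Then the finite number $\limsup Z_i^{(0)}(t)/t$ is approached along excursions. During an excursion,
\[
Z_i^{(1)}(t)-Z_i^{(0)}(t)\ge\frac{\beta\ell_k}2\ge\frac{\beta t}{2K_1\nu}.
\]
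Hence $\limsup Z_i^{(1)}(t)/t>\limsup Z_i^{(0)}(t)/t$.
\end{proof}

\begin{remark}
The paper \cite{BMYY} also assumes $a_i>0$. If $\inf_t\sigma_i\sigma_i^T>0$ for all $i$, the models built in Theorems \ref{cones} and \ref{dependence} have this property once $\nu$ is large.
\end{remark}

\section{Conclusions and Further Remarks}

For all interactions allowed by \eqref{old}, and more generally under (P), the sample Lyapunov exponents of \eqref{model} vanish exactly when the restarted invasion rates satisfy the criterion of Theorem \ref{main}. No recurrence of the environment and no nondegeneracy of the noise is needed. For constant ratios the criterion reduces to \eqref{feasible}.

Our results have two limitations. Outside (P), Theorem \ref{cones} is exact for classes of models rather than for a single model, and we have reduced it to explicit inequalities only in the three-species setting of Theorem \ref{three}. Also, \eqref{zero} allows subexponential extinction in critical cases. Stochastic permanence is therefore a separate question, which we have not treated.

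\end{document}
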